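\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bD}{\mathbb D}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\Tel}{Tel}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hom}{Hom}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{ques}{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title[Locality for complete embeddings and disc hulls]{Locality of relative symplectic cohomology for arbitrary complete embeddings and for disc hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}

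\begin{abstract}
The $\lambda$-hull of a compact subset $K$ of a symplectic manifold is the set swept out by the nodal pseudoholomorphic discs of area at most $\lambda$ with boundary in $K$. We prove that any neighborhood of this hull determines the relative symplectic cohomology of $K$ modulo $T^\lambda$, with its product and BV operator. The set $K$ is arbitrary, the ambient manifold may be closed, $\lambda=\infty$ is allowed, and the exponent is sharp. The same method shows that relative symplectic cohomology is preserved by every equidimensional embedding of geometrically bounded manifolds. This removes both the finite type hypothesis and the torsion hypothesis from the locality theorem of Groman and Varolgunes. The isomorphisms count Floer solutions whose target changes along the domain.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Call a compatible almost complex structure \emph{geometrically bounded} if its metric is uniformly equivalent to a complete metric with bounded sectional curvature and with injectivity radius bounded below. A symplectic manifold is geometrically bounded if it has such a structure. Floer theory attaches to a compact subset $K$ of such a manifold $M$ a complex $SC^*_M(K)$ over the Novikov ring $\Lambda_{\ge0}$, whose cohomology is the relative symplectic cohomology $SH^*_M(K)$ \cite{V,G1,GV}. We write $SH^*_{M,\lambda}(K)$ for the cohomology of $SC^*_M(K)/T^\lambda$, and we set $T^\infty=0$, so that $SH^*_{M,\infty}=SH^*_M$.

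\begin{ques}\label{q}
Which part of $M$ determines $SH^*_{M,\lambda}(K)$?
\end{ques}

Groman and Varolgunes studied this question for \emph{complete embeddings}, that is, symplectic embeddings $\iota:Y\to M$ between geometrically bounded manifolds of equal dimension. Their main theorem \cite[Theorem 1.1]{GV} gives natural isomorphisms $SH^*_Y(K)\simeq SH^*_M(\iota(K))$ under two further hypotheses. First, $Y$ must be geometrically of finite type: it must have an exhaustion function with $C^1$-bounded Hamiltonian vector field and with no critical points outside a compact set. Second, the torsion exponents of $SH^*_Y(K)$ must be bounded. They expected the second hypothesis to be removable, while their method depends on the first. We remove both.

\begin{theorem}[The Main Theorem]\label{thmA}
Let $\iota:Y\to M$ be any complete embedding. For every compact $K\subset Y$ and every $\lambda\in(0,\infty]$ there is a distinguished isomorphism
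\[
\Phi_\iota:SH^*_{Y,\lambda}(K)\longrightarrow SH^*_{M,\lambda}(\iota(K))
\]
with the following properties.
\begin{enumerate}
\item It commutes with restriction and truncation maps.
\item It intertwines the pair of pants products and the BV operators.
\item It is induced by a zigzag of $\Lambda_{\geq0}$-linear quasi-isomorphisms between the underlying complexes.
\item $\Phi_{\iota'\circ\iota}=\Phi_{\iota'}\circ\Phi_\iota$ for composable complete embeddings.
\end{enumerate}
\end{theorem}

For instance, $Y$ may have infinite topological type, and $K$ may be the domain with unbounded torsion from \cite[\S6.4]{GV}.

Complete embeddings give no information about closed manifolds. Our second theorem addresses Question \ref{q} without any completeness assumption. Let $\bD$ be the open unit disc.

\begin{definition}\label{defHull}
Let $J$ be a compatible almost complex structure on $M$. A \emph{nodal disc attached to $K$} consists of a possibly constant $J$-holomorphic map $v:\bD\to M$ of finite area, with $\dist(v(w),K)\to0$ as $|w|\to1$, and of finitely many $J$-holomorphic spheres, such that the union of all the images is connected. For $\lambda\in(0,\infty]$, the \emph{$\lambda$-hull} of $K$ in $(M,J)$ is the union of the images of all such nodal discs of total area at most $\lambda$.
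\end{definition}

\begin{theorem}\label{thmB}
Let $M_0$ and $M_1$ contain the same symplectic manifold $U$ as an open subset, and let them carry geometrically bounded almost complex structures which agree on $U$. Let $\lambda\in(0,\infty]$. For the compact sets $K\subset U$ whose $\lambda$-hulls in $M_0$ and in $M_1$ lie in $U$, there are isomorphisms
\[
SH^*_{M_0,\lambda}(K)\simeq SH^*_{M_1,\lambda}(K)
\]
with properties (1)--(3) of Theorem \ref{thmA}.
\end{theorem}

Nothing is assumed about the regularity of $K$ or the size of $U$. If the $\infty$-hull is $K$ itself, an arbitrarily thin neighborhood gives locality without truncation.

Throughout, as in \cite{G1}, each manifold satisfies either $c_1=0$ on $\pi_2$, or $[\omega]=\nu c_1$ on $\pi_2$ with $\nu\ge0$. This includes the setting of \cite{GV} and makes classical transversality methods available. The ground ring is $\bZ$ or a field, and orbits in all free homotopy classes are used. Everything is $\bZ/2$-graded. It is $\bZ$-graded if the canonical bundles have trivializations which agree on the common open set.

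\subsection{More details on Theorems \ref{thmA} and \ref{thmB}}

\subsubsection{On sharpness}
The area bound in the hull and the truncation level in Theorem \ref{thmB} are the same number. This cannot be improved.

\begin{example}
Let $K$ be a closed disc of area $A$, and let $M_0$, $M_1$ be spheres of areas $2A$, $3A$, with complex structures agreeing near $K$. A holomorphic disc attached to $K$ which leaves $K$ is proper over the complement of $K$, and hence covers it. So for $\lambda<A$ both hulls equal $K$, and Theorem \ref{thmB} applies.

Work over $\mathbb Q$. By \cite[Theorem 1.1]{DG}, both modules $SH^*_{M_m}(K)$ are concentrated in even degrees, $SH^*_{M_1}(K)$ is annihilated by $T^A$, and $SH^*_{M_0}(K)$ has the maximal ideal $\Lambda_{>0}$ as a summand. The long exact sequence of multiplication by $T^\lambda$ identifies the even part of $SH^*_{M_m,\lambda}(K)$ with $SH^*_{M_m}(K)/T^\lambda$. For $\lambda>A$ this is annihilated by $T^A$ when $m=1$ but not when $m=0$. Thus locality fails for every $\lambda>A$.
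\end{example}

\subsubsection{Idea of the proof}
The proof in \cite{GV} confines entire Floer trajectories of bounded energy. It uses a wide shell free of periodic orbits, and this is the source of the finite type hypothesis. We confine solutions only over one thin annulus in the domain.

Let $\chi\geq0$ vanish exactly on $K$, and consider a continuation equation whose Hamiltonian on such an annulus is $a(s)\chi$, up to a constant. The energy bounds $\int a'\chi(u)$. When $a'$ is large, each point in the middle of the annulus therefore lies in a small disc whose boundary is mapped close to $K$. We arrange in addition that $a^2/a'$ is small, by taking
\[
a=\frac1{\sigma\sqrt{\log(1/\sigma)}},\qquad \sigma=b-s\ \text{ small and positive}.
\]
The small discs are then almost holomorphic, and they converge to nodal discs attached to $K$. Hence the middle of the annulus is mapped into $U$.

We can now count solutions which take values in $M_0$ before the annulus and in $M_1$ after it. They define continuation maps between Floer complexes of different manifolds. The Floer complexes of both manifolds then form one directed system, in which those of either manifold are cofinal. Keeping track of one layer of homotopies allows us to pass to $\lambda=\infty$ with no assumption on torsion.

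\subsubsection{Earlier work}
The closest result is \cite{GV}. From it we take the idea that crossing a wide shell in $Y$ costs much energy, and that two shells are compared by inserting another further out. For Liouville domains, the relation between the ambient and intrinsic theories is studied under index or monotonicity conditions in \cite{BSV,Su}. More recently Groman \cite{G2} showed that for any Liouville domain the two theories agree to leading order in relative symplectic area, and obtained a deformation model under a bound on boundary depth.

Our compactness arguments at infinity are those of \cite{G1}, and Appendix \ref{app} is a variant of \cite[\S6]{G1}. Solutions with a changing target resemble the quilts of \cite{WW}, with the non-closed diagonal of $U$ as seam condition. Telescopes, and homotopies obtained by moving a continuation region across a surface, go back to \cite{AS}.

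We do not treat the chain level framed $E_2$ structure of \cite{AGV}. We also do not compare our isomorphisms with those of \cite{GV}, or claim that those of Theorem \ref{thmB} are independent of the almost complex structures.

\subsection{Applications to symplectic topology}
Following \cite{GV}, call $M$ \emph{$SH$-invisible} if $SH^*_M(K)[T^{-1}]=0$ for every compact $K$. Theorem \ref{thmA} immediately gives the following statement, which was anticipated there.

\begin{corollary}
If $Y$ has a complete embedding into an $SH$-invisible manifold, then $Y$ is $SH$-invisible.
\end{corollary}

Theorem \ref{thmB} relates locality to the unobstructedness of Lagrangians.

\begin{corollary}\label{corLag}
Let $L\subset M$ be a closed Lagrangian and $\lambda\in(0,\infty]$. Suppose that for some geometrically bounded $J$ there is no nonconstant holomorphic disc with boundary on $L$, and no nonconstant holomorphic sphere meeting $L$, of area at most $\lambda$. Then
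\[
SH^*_{M,\lambda}(L)\simeq SH^*_{T^*L,\lambda}(L),
\]
compatibly with products and BV operators. This holds with $\lambda=\infty$ if $\omega$ vanishes on $\pi_2(M,L)$, or if $\dim M=4$ and the Maslov class vanishes on $\pi_2(M,L)$.
\end{corollary}

\begin{proof}
Let $U$ be a small Weinstein neighborhood, and extend $J|_U$ to a geometrically bounded structure on $T^*L$. A pseudoholomorphic disc whose boundary cluster set lies in a closed totally real submanifold of half dimension is smooth up to the boundary \cite[\S4]{CGS}. So the hull of $L$ in $M$ is $L$ by hypothesis, and its hull in $T^*L$ is $L$ by Stokes' theorem. Apply Theorem \ref{thmB}. In the four-dimensional case, simple discs and spheres have expected dimensions $-1$ and $-2$, so there are none for generic $J$. A nonconstant disc would give rise to a simple one \cite{La}, and likewise for spheres.
\end{proof}

\subsection{Structure of the paper}
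Section \ref{secOver} recalls the invariants and describes them by groupoids. Section \ref{secGates} contains the $C^0$ estimates. Section \ref{secHyb} develops Floer theory with a changing target, and Section \ref{secProof} proves the two theorems. Appendix \ref{app} constructs the Hamiltonians that we use at infinity.

\section{Overview of relative symplectic cohomology}\label{secOver}

\subsection{Floer data}
We use two Riemann surfaces $\Sigma$, each with a proper holomorphic map $\pi=(s,t):\Sigma\to\bR\times\bR/\bZ$. One is the cylinder with the identity map. The other is the pair of pants, as a double cover with one branch point. Inputs lie at $s=-\infty$. On the output end of the pair of pants the cylindrical coordinates are $(s/2,t/2)$, so a Hamiltonian $H$ there corresponds to the output Hamiltonian $2H$. We fix a metric on $\Sigma$ which is standard on the ends.

A Floer datum $(H,J)$ consists of a Hamiltonian and a compatible almost complex structure, both depending on $z\in\Sigma$ and independent of $s$ far out on the ends. It is \emph{monotone} if $d_\Sigma H\wedge dt\ge0$. A solution of $(du-X_H\otimes dt)^{0,1}=0$ has energy
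\begin{equation}\label{eqEnergy}
E(u)=\int u^*\omega+d(H(u))\wedge dt=\int\tfrac12|du-X_H\otimes dt|^2+\int(d_\Sigma H\wedge dt)(u).
\end{equation}
This identity holds on any subdomain, and for monotone data both terms on the right are nonnegative.

Given a compatible structure $J^0$, the \emph{Cayley coordinate} $S=(J+J^0)^{-1}(J-J^0)$ identifies compatible structures $J$ with the convex set of symmetric $J^0$-antilinear endomorphisms of norm less than $1$. The inequalities $\|S\|<1/3$, $g_J<2g_{J^0}$ and $g_{J^0}<2g_J$ are equivalent.

Fix a geometrically bounded $J^0$ on each manifold. A Floer datum is \emph{bounded} if $H$ is $C^1$-bounded and $g_J$ is uniformly equivalent to $g_{J^0}$. We need two standard consequences of geometric boundedness; see \cite{Si}, \cite{G1} and \cite[\S4.1, Appendix A]{GV}.

\begin{itemize}
\item[(E1)] There is $\mu=\mu(J^0)>0$ with the following property. Let $u$ be a smooth map from a closed disc $D$, and let $B$ be an open unit ball centered on $u(D)$ and disjoint from $u(\partial D)$. If $u$ is holomorphic on $u^{-1}(B)$ for a domain dependent $J$ with $g_J\le2g_{J^0}$, then $\int_{u^{-1}(B)}u^*\omega\ge\mu$.
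\item[(E2)] For a bounded monotone datum, the energy of a solution bounds the diameter of the image of a given compact connected subset of the interior of its domain. For $s$-independent data on a cylinder, the bound depends on $(M,H,J)$ only through the geometric bounds, the equivalence constant of $g_J$, and $\sup|X_H|$.
\end{itemize}
The first is the monotonicity inequality. Its proof uses only the local isoperimetric inequality and the fact that $u^*\omega$ dominates a multiple of the area form, so domain dependence is harmless. The second is monotonicity applied to the graph of $u$.

On the ends we use regular \emph{dissipative} data in the sense of \cite{G1}; see Appendix \ref{app}. Dissipativity, with (E2), prevents trajectories of bounded energy from escaping to infinity along ends and long necks. The complex $CF^*(H,J)$ is the completed free $\Lambda_{\geq0}$-module on the $1$-periodic orbits. In all counts a solution has weight $\pm T^{E(u)}$.

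\subsection{Acceleration data and operations}
An \emph{acceleration datum} for $K$ is a sequence of regular dissipative data $(H_i,J_i)$ joined by regular monotone dissipative homotopies, such that $H_i<0$ on $K$ and $H_i$ tends pointwise to $0$ on $K$ and to $\infty$ elsewhere. It gives a \emph{ray} of complexes $C_1\to C_2\to\cdots$, where $C_i=CF^*(H_i,J_i)$. The complex $SC^*_M(K)$ is the degreewise $T$-adic completion of the mapping telescope of this ray.

A \emph{map of rays} consists of chain maps $C_i\to C_i'$ and of homotopies filling the resulting squares. It induces a map of telescopes. Monotone continuation data yield in this way the restriction maps, and also the canonical isomorphisms between the cohomologies defined by different acceleration data \cite[\S2.3, \S6.2]{GV}. Circle families of continuation data which rotate the input yield the BV operator. Pairs of pants yield a map of rays $C_i\otimes C_i\to C_i'$. This defines the product, because the telescope of $C_i\otimes C_i$ is canonically quasi-isomorphic to the tensor square of the telescope of $C_i$; compare \cite[\S3]{TV}. For finite $\lambda$ these are the operations of \cite[\S2.4]{GV}.

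\subsection{Groupoids of cocycles}\label{ssGroupoid}
For a complex $C$, let $\Pi(C)$ be the following groupoid. Its objects are the homogeneous cocycles, each with a specified degree. A morphism $x\to x'$ is a cochain $y$ with $dy=x'-x$, taken modulo coboundaries. Chain maps induce functors, and chain homotopies induce natural isomorphisms. Call two homotopies \emph{equivalent} if their difference is a coboundary in the $\Hom$ complex. Equivalent homotopies induce the same natural isomorphism.

A \emph{diagram} over a directed poset $P$ without maximal element consists of complexes $C_p$, chain maps $\kappa_{pq}:C_p\to C_q$ for $p<q$, and homotopies from $\kappa_{qr}\kappa_{pq}$ to $\kappa_{pr}$ for $p<q<r$. For $p<q<r<r'$, the two resulting homotopies from $\kappa_{rr'}\kappa_{qr}\kappa_{pq}$ to $\kappa_{pr'}$ must be equivalent. The \emph{colimit groupoid}, which is the $2$-colimit of the $\Pi(C_p)$, has objects $(p,x)$ with $x\in\Pi(C_p)$, and morphisms
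\[
\Hom((p,x),(q,x'))=\varinjlim_r\Hom(\kappa_{pr}x,\kappa_{qr}x').
\]
In degree $d$ its set of isomorphism classes is $\varinjlim H^d(C_p)$ and its automorphism groups are $\varinjlim H^{d-1}(C_p)$. So the inclusion of a cofinal subposet induces an equivalence. For $P=\mathbb N$, the colimit groupoid is canonically that of the ray of consecutive maps.

A \emph{map of diagrams} consists of a strictly increasing map $p\mapsto p^+$, chain maps $F_p:C_p\to C'_{p^+}$, and homotopies from $F_q\kappa_{pq}$ to $\kappa'_{p^+q^+}F_p$, such that the two resulting homotopies from $F_r\kappa_{qr}\kappa_{pq}$ to $\kappa'_{p^+r^+}F_p$ are equivalent. It induces a functor between the colimit groupoids.

Finally, let $\cG=(\cG_1\leftarrow\cG_2\leftarrow\cdots)$ be a tower of groupoids, with transition functors $x\mapsto\bar x$. Denote by $\Lim\cG$ the set of isomorphism classes of sequences of objects $x_n\in\cG_n$ equipped with morphisms $\bar x_{n+1}\to x_n$. This construction commutes with products, and it turns levelwise equivalences of towers into bijections.

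From now on $\lambda\in(0,\infty]$ is fixed and $\lambda_n=\min(n,\lambda)$.

\begin{lemma}\label{lemLim}
Let $(C_i)$ be the ray of an acceleration datum and let $i_1<i_2<\cdots$. Let $\Tel_n$ and $\cG_n$ be the telescope and the colimit groupoid of the ray $(C_i/T^{\lambda_n})_{i\ge i_n}$. Then $SC^*_M(K)/T^\lambda$ is related to $\holim_n\Tel_n$ by a zigzag of quasi-isomorphisms, and the homogeneous elements of $SH^*_{M,\lambda}(K)$ are in bijection with $\Lim\cG$. These identifications respect maps of rays and truncation.
\end{lemma}

\begin{proof}
Let $\Tel$ be the full telescope. The complex $SC^*_M(K)/T^\lambda$ is the limit of the surjective tower $\Tel/T^{\lambda_n}$, so it maps quasi-isomorphically to the homotopy limit of that tower. The inclusions $\Tel_n\to\Tel/T^{\lambda_n}$ are quasi-isomorphisms and form a map of towers. This gives the zigzag.

The homotopy limit is the shifted cone of the endomorphism $(x_n)\mapsto(x_n-\bar x_{n+1})$ of $\prod\Tel_n$. A cocycle in it is a sequence of cocycles $x_n$ with primitives $y_n$ of $x_n-\bar x_{n+1}$. The coboundaries are the sequences $(dw_n,\,w_n-\bar w_{n+1}+dz_n)$. Its homogeneous cohomology classes are therefore exactly the elements of $\Lim\Pi(\Tel_n)$.

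The telescope comes with inclusions of the $C_i/T^{\lambda_n}$ and with homotopies between consecutive inclusions. These define functors $\cG_n\to\Pi(\Tel_n)$, which commute with the transition functors and with maps of rays. They are equivalences, since the cohomology of a telescope is the direct limit of the cohomologies.
\end{proof}

In this description the product is computed as follows. The $2$-colimit of $\Pi(C_i/T^{\lambda_n})\times\Pi(C_i/T^{\lambda_n})$ maps by an equivalence to $\cG_n\times\cG_n$. It also maps to $\cG_n'$, by the tensor product followed by the pair of pants map. Now apply $\Lim$.

\section{Confining Floer data}\label{secGates}

We consider finitely many geometrically bounded manifolds $(M_m,J^0_m)$ with a common open subset $U$, and a compact set $K\subset U$. There are two cases.
\begin{itemize}
\item[(A)] $U=M_0$.
\item[(B)] The $J^0_m$ agree on $U$, and the $\lambda$-hull of $K$ in each $(M_m,J_m^0)$ lies in $U$.
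\end{itemize}

\subsection{Gates}
A \emph{profile} for $K$ is a pair $\fp=(\chi,c)$. Here $c>0$, and $\chi:U\to[0,\infty)$ is a smooth function with zero set $K$ which equals a constant $\chi_\infty>0$ outside a compact subset of $U$. We extend $\chi$ by that constant to each $M_m$. Write $\fp\le\fp'$ if $\chi\le\chi'$ and $c\ge c'$, in which case $\fp'$ is a profile for a subset of $K$. Two profiles for $K$ always have an upper bound which is a profile for $K$. In this section all profiles belong to a fixed straight segment from $\fp$ to some $\fp'\ge\fp$, and constants may depend on this segment.

For $\tau\ge1$ put
\[
\sigma(\tau)=e^{-2^\tau},\qquad a(\tau)=\frac{2^{-\tau/2}}{\sigma(\tau)},\qquad H^\tau=a(\tau)\chi-\frac c{a(\tau)}.
\]
The functions $H^\tau$ are strictly increasing in $\tau$ and nondecreasing in the profile. They are negative on $K$, and they tend to $0$ on $K$ and to $\infty$ elsewhere.

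\begin{definition}
A monotone Floer datum has a \emph{gate} of profile $(\chi,c)$, \emph{pole} $b\in\bR$ and \emph{level} $\tau_0\geq5$ if
\[
H=H^\tau\quad\text{on}\quad\{s=b-\sigma(\tau)/c\},\qquad\text{for all }|\tau-\tau_0|\le4.
\]
We also call this region of $\Sigma$ the gate, and regard $\tau$ as a function on it. The \emph{window} of a point $z$ with $|\tau(z)-\tau_0|\le3$ is the region $\{|\tau-\tau(z)|\le1\}$.
\end{definition}

A gate may contain the branch point of $\pi$. The next lemma is a length--area argument of Courant--Lebesgue type, carried out in a hyperbolic metric.

\begin{lemma}\label{lemDisc}
Given $E,A>0$ there is $A'>0$ such that the following holds for all gates of sufficiently high level. Let $u$ be a solution of energy at most $E$ on the window of $z$. Let $\psi$ be a Lipschitz function on the window with
\[
\psi^2\le A\,\chi(u),\qquad\int|d\psi|^2\le A.
\]
Put $\ell=2^{\tau(z)}$. Then $z$ is an interior point of a smoothly bounded closed disc $D$ in the window such that $|\psi|\le A'\ell^{-1/4}$ on $\partial D$, and such that $\pi(D)$ has diameter at most $A'e^{-\ell/2}$.
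\end{lemma}

\begin{proof}
Let $y=b-s=\sigma/c$ and use the hyperbolic metric $(ds^2+dt^2)/y^2$, pulled back to $\Sigma$. Let $\Delta_r$ be the hyperbolic disc of radius $r$ about $\pi(z)$. On $\Delta_{\ell/2}$ we have $e^{-3\ell/2}\le\sigma\le e^{-\ell/2}$. So this disc has Euclidean diameter at most $e^{-\ell/2}/c$, it is embedded when $\ell$ is large, and its preimage lies in the window.

Since $a=\sigma^{-1}|\log\sigma|^{-1/2}$, on the window we have
\[
\frac{da}{ds}=\frac{c}{\sigma^2|\log\sigma|^{1/2}}\Big(1-\frac1{2|\log\sigma|}\Big)\ge\frac1{2c\sqrt{2\ell}\;y^2}.
\]
As $\partial_sH\ge\chi\,da/ds$, formula \eqref{eqEnergy} bounds the integral of $\chi(u)$ with respect to hyperbolic area by $2cE\sqrt{2\ell}$. The Dirichlet integral is conformally invariant. Hence, in the hyperbolic metric,
\[
\int_{\pi^{-1}(\Delta_{\ell/2})}\big(\psi^2+|d\psi|^2\big)=O(\ell^{1/2}).
\]
By the coarea formula there is $r\in(1,\ell/2)$ such that $\partial\Delta_r$ avoids the critical value of $\pi$ and
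\[
\int_{\pi^{-1}(\partial\Delta_r)}\big(\psi^2+\dot\psi^2\big)=O(\ell^{-1/2}),
\]
where $\dot\psi$ is the derivative with respect to arc length. Every component of $\pi^{-1}(\partial\Delta_r)$ is a circle of length at least $1$. On such a circle
\[
\max\psi^2\le\int\psi^2+2\int|\psi\dot\psi|\le2\int(\psi^2+\dot\psi^2).
\]
Let $D$ be the component of $\pi^{-1}(\overline\Delta_r)$ containing $z$. It is a disc, because $\pi$ has at most one branch point.
\end{proof}

\subsection{Tight gates and $C^0$ estimates}
Suppose we have a Floer datum $(H_m,J_m)$ on each $M_m$, all with the same gate. For a positive integer $i$ we define what it means for the gate to be \emph{$i$-tight}, together with a compact set $W\subset U$ called its \emph{core}.

\emph{Case (A).} A \emph{barrier} is a triple $(X,J_X,N)$ consisting of an open set $X\subset U$, a geometrically bounded structure $J_X$ on $X$, and a compact set $N\subset X$. Let $\rho$ be the $J_X$-distance to $N$, with $\rho=\infty$ off $X$. Put
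\[
R=2i/\mu(J_X)+5,\qquad Z=\{\rho\le R\},\qquad W=\{\rho\le R-1\}.
\]
These sets are compact, by completeness. The gate is $i$-tight if for some barrier the following hold: $\chi=\chi_\infty$ off $N$, and over the gate the $J_m$ coincide on $Z$ and satisfy $g_{J_m}<2g_{J_X}$ on $\overline{Z\setminus N}$. For a family of data we require that the barrier can be chosen constant near each parameter value.

\emph{Case (B).} Fix exhaustions of $U$ by compact sets $W_i\subset\operatorname{int}W_{i+1}$, and similarly of $M_m$ by compact sets $Z_{m,i}$. Let $S_m$ be the Cayley coordinate of $J_m$ with respect to $J^0_m$. The gate is $i$-tight if, over the gate, the $J_m$ coincide on $W_{i+1}$, $\sup\|S_m\|<1/3$, and the $C^i$ norm of $S_m$ on the product of the gate with $Z_{m,i}$ is less than $1/i$. The core is $W=W_i$.

In both cases $i$-tightness implies $j$-tightness for $j\le i$. Over a tight gate all the Floer data coincide on a neighborhood of the core.

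\begin{proposition}[$C^0$ estimate in a gate]\label{propConf}
For each finite $E\le\lambda$ there is $i_0(E)$ with the following property. Consider an $i$-tight gate of level at least $i$, where $i\ge i_0(E)$. If $u$ is a solution in some $M_m$, defined on the window of $z$ and of energy at most $E$, then $u(z)$ lies in the core.
\end{proposition}

\begin{proof}[Proof in case (A)]
Let $\psi=\min(\rho(u),1)$. Where $\psi>0$ we have $\chi(u)=\chi_\infty$ and $X_H(u)=0$. It follows that $\psi^2\le\chi(u)/\chi_\infty$ and $\int|d\psi|^2\le4E$. These constants do not depend on the barrier. For large $i$, Lemma \ref{lemDisc} gives a disc $D\ni z$ with $\rho(u)<1$ on $\partial D$.

The function $\min(\rho,R)$ is continuous on $M_m$. So if $u(z)\notin W$, then $u(D)$ contains points with $\rho=2,4,\dots,2k$, where $k=\lfloor(R-1)/2\rfloor>i/\mu(J_X)$. The open unit balls of $X$ about these points are disjoint, lie in $Z\setminus N$, and miss $u(\partial D)$. By (E1) the energy exceeds $i$. This is impossible once $i\ge E$.
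\end{proof}

\begin{proof}[Proof in case (B)]
Suppose not. Then for some $m$ there are $i_k\to\infty$, gates as in the statement with profiles $(\chi_k,c_k)$, and solutions $u_k$ in $M_m$ with $u_k(z_k)\notin W_{i_k}$. We may assume that the profiles converge to $(\chi,c)$. Note that $\chi^{-1}(0)\subset K$. Put $\ell_k=2^{\tau(z_k)}$.

Let $\psi_k=\chi_k(u_k)$. Since $X_H=aX_{\chi_k}$ is annihilated by $d\chi_k$, we have
\[
d\psi_k=d\chi_k(du_k-X_H\otimes dt).
\]
So $\int|d\psi_k|^2$ is bounded independently of $k$. Lemma \ref{lemDisc} gives discs $D_k\ni z_k$, with diameters tending to zero, such that $\psi_k\le\delta_k\to0$ on $\partial D_k$. Let $N$ be a compact set off which every $\chi_k$ takes its value at infinity. For large $k$ we have $u_k(\partial D_k)\subset N$, and $u_k$ is holomorphic off $u_k^{-1}(N)$. By (E1), applied as in case (A), all the sets $u_k(D_k)$ lie in one compact subset of $M_m$.

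Choose biholomorphisms $\phi_k:\bD\to\operatorname{int}D_k$ with $\phi_k(0)=z_k$. They extend smoothly to the boundary. The maps $v_k=u_k\circ\phi_k$ satisfy
\[
(dv_k-X_{\chi_k}\otimes\beta_k)^{0,1}=0,\qquad\beta_k=\phi_k^*(a\,dt),
\]
for the pulled back almost complex structures. These structures converge to $J^0_m$ in $C^\infty_{loc}$, by tightness and the Cauchy estimates for $\phi_k$.

We claim that $\beta_k\to0$ in $C^\infty_{loc}(\bD)$. With $y=b-s$ as before, the functions
\[
f_k=\frac{y-\sqrt{-1}\,(t-t(z_k))}{y(z_k)}\circ\phi_k
\]
are holomorphic, have positive real part, and satisfy $f_k(0)=1$. So on compact subsets of $\bD$ they are uniformly bounded with all derivatives, and their real parts are bounded away from zero. The claim follows from the formula
\[
\beta_k=-\frac1{c_k\sqrt{\ell_k-\log\operatorname{Re}f_k}}\cdot\frac{d\operatorname{Im}f_k}{\operatorname{Re}f_k}.
\]

Consequently $\limsup\frac12\int_Q|dv_k|^2\le E$ for every compact $Q\subset\bD$. Apply Gromov compactness on compact subsets of $\bD$ to the graphs of the $v_k$ \cite[Chapters 4 and 5]{MS}. A subsequence converges in $C^\infty_{loc}$, away from finitely many points, to a $J_m^0$-holomorphic map $v:\bD\to M_m$. Trees of $J_m^0$-holomorphic spheres are attached to $v$ at these points, and the total area is at most $E$. Moreover $v_k(0)$ converges to a point $x$ which is either $v(0)$ or lies on the tree attached at $0$.

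It remains to see that $v$ is attached to $K$. The functions $\max(\chi_k(v_k)-\delta_k,0)$ vanish on $\partial\bD$ and have bounded Dirichlet integrals. Hardy's inequality and Fatou's lemma give
\begin{equation}\label{eqHardy}
\int_{\bD}\frac{\chi(v(w))^2}{(1-|w|)^2}<\infty.
\end{equation}
On the other hand $v$ has finite energy and relatively compact image. The mean value inequality \cite[Lemma 4.3.1]{MS} therefore gives $(1-|w|)\,|dv(w)|\to0$ as $|w|\to1$. Suppose that $\chi(v(w_j))\ge\delta>0$ for a sequence with $|w_j|\to1$. Then for large $j$ we have $\chi(v)\ge\delta/2$ on the disc of radius $(1-|w_j|)/2$ about $w_j$. Each such disc contributes a fixed positive amount to \eqref{eqHardy}, and infinitely many of them are pairwise disjoint, which is absurd. Hence $\chi(v(w))\to0$, and so $\dist(v(w),K)\to0$, as $|w|\to1$.

Thus $x$ belongs to the $\lambda$-hull of $K$, and so to $U$. But $x$ is a limit of points outside $W_{i_k}$, so $x\notin U$. This contradiction finishes the proof.
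\end{proof}

\section{Floer theory with a changing target}\label{secHyb}

\subsection{Hybrid solutions}
Fix a smooth nondecreasing map from $\bR$ to our segment of profiles, equal to $\fp$ on $(-\infty,0]$ and to $\fp'$ on $[1,\infty)$. From now on a gate with pole $b$ has the profile assigned to $b$.

A \emph{gated datum} consists of a bounded monotone Floer datum $(H_m,J_m)$ on each $M_m$, with regular dissipative ends, and of $k\ge0$ gates common to all of them. The poles and levels are required to satisfy
\begin{equation}\label{eqOrder}
b_1\le\dots\le b_k,\qquad\tau_1\le\dots\le\tau_k,\qquad b_l=b_{l+1}\ \text{ if }\ \tau_{l+1}-\tau_l<9.
\end{equation}
Gates with the same pole share the function $\tau$, and may overlap or coincide. Since $\sigma(\tau+1)=\sigma(\tau)^2$, gates with different poles are disjoint and occur in the order of their indices, provided the levels are high. We increase $i_0(E)$ to ensure this.

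The \emph{band} $B_l$ is the part $\{|\tau-\tau_l|\le2\}$ of the $l$th gate. Let $\Sigma_l$ be the closed region of $\Sigma$ from the lower boundary of $B_l$ to the upper boundary of $B_{l+1}$. Here $\Sigma_0$ starts at $s=-\infty$ and $\Sigma_k$ ends at $s=+\infty$. Thus $\Sigma_{l-1}\cap\Sigma_l=B_l$.

\begin{definition}
A \emph{hybrid solution} with \emph{itinerary} $(m_0,\dots,m_k)$ is a collection of solutions $u_l:\Sigma_l\to M_{m_l}$, asymptotic to periodic orbits on the ends, such that on each band $B_l$ the maps $u_{l-1}$ and $u_l$ take values in $U$ and agree.
\end{definition}

The first integrand in \eqref{eqEnergy} agrees on overlaps. So a hybrid solution has a well defined energy, which is the integral of a nonnegative density.

In the next two statements $E\le\lambda$ is finite, and all gates are $i$-tight and of level at least $i$, for some $i\ge i_0(E)$.

\begin{lemma}\label{lemBand}
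A hybrid solution of energy at most $E$ maps the part $\{|\tau-\tau_l|\le3\}$ of the $l$th gate into the core of that gate.
\end{lemma}

\begin{proof}
Let $z$ be a point of this part. Choose $j$ such that $z$ lies between the middle levels of $B_j$ and $B_{j+1}$, with the evident meaning for $j=0,k$. Each of these two bands either has the same pole as the $l$th gate or is disjoint from that gate. In either case the window of $z$ lies in $\Sigma_j$. Apply Proposition \ref{propConf} to $u_j$, and note that all the maps defined at $z$ agree there.
\end{proof}

As usual, families of data may break at the boundary of their parameter space, near which they are given by gluing.

\begin{proposition}\label{propPackage}
Fix an itinerary. A compact family of gated data can be made regular for hybrid solutions of energy at most $E$ by a small perturbation. The perturbation preserves the gates and their tightness, and can be taken relative to a regular boundary. Counts of rigid hybrid solutions have the following properties modulo $T^E$.
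\begin{enumerate}
\item A datum defines a chain map from its input complexes in $M_{m_0}$ to its output complex in $M_{m_k}$. A broken datum defines the composition.
\item A path of data defines a chain homotopy. Paths which are homotopic relative to their endpoints define equivalent homotopies.
\item For a constant itinerary, the counts are the ordinary ones.
\item If the $l$th and $(l+1)$st gates coincide, the counts do not change when one of them is deleted together with the entry $m_l$.
\end{enumerate}
The same holds for circle families of data, with maps of degree $-1$.
\end{proposition}

\begin{proof}
We go through the ingredients of the usual construction \cite{HS,G1}.

\emph{Fredholm theory.} By Lemma \ref{lemBand}, a hybrid solution $u$, and every map close to it, sends each band into an open set on which all the data coincide. The bundles $u_l^*TM_{m_l}$ therefore patch to a bundle on $\Sigma$. The hybrid solutions near $u$ are the zeros of a single nonlinear operator on its sections, which over $\Sigma_l$ is Floer's operator in $M_{m_l}$. The linearization is a real Cauchy--Riemann operator on $\Sigma$ with the usual nondegenerate asymptotics. So the usual index formula and the usual isomorphisms of orientation lines apply. The energy is locally constant on moduli spaces by Stokes' theorem.

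\emph{Transversality.} Monotonicity is strict on the gates, except at the branch point, and so it is also strict just outside them. There the Hamiltonians can be perturbed freely. By unique continuation for the adjoint operator on the connected surface $\Sigma$, such perturbations make the universal moduli spaces regular and their evaluation maps submersive. Tightness is an open condition on the $J_m$, except for the requirement that they coincide on a compact subset of $U$. Any small perturbation of one $J_m$ is a conjugation by a symplectic bundle automorphism, and it can be matched by conjugating the others by the same automorphism near that subset. Thus simple spheres can be made regular too. Our standing assumption excludes spheres of negative Chern number, so sphere bubbling has codimension at least two, as in \cite{HS}.

\emph{Compactness.} Fix the input orbits and cut $\Sigma$ along the middle levels of the bands. The $l$th closed piece lies in the interior of $\Sigma_l$, and its boundary is mapped into the cores. Apply (E2) on the parts of bounded size, and dissipativity on ends and gluing necks. This confines the image of each piece to a fixed compact subset of $M_{m_l}$. Gromov--Floer compactness now applies to each $u_l$. The bands stay in compact subsets of $U$, so the limits again satisfy the matching conditions. Apart from bubbling, the only degenerations are therefore breaking on ends and necks. These are disjoint from the bands, so the usual gluing theorem applies.

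The boundaries of the one-dimensional moduli spaces now give (1) and (2). For (3), Proposition \ref{propConf} shows that an ordinary solution of energy at most $E$ maps the bands into $U$. For (4), we have $\Sigma_l=B_l=B_{l+1}$. So $u_l$ is determined by its neighbors, and by Lemma \ref{lemBand} it automatically solves the equation in $M_{m_l}$. In both cases the linearized operators agree as well.
\end{proof}

\subsection{Spaces of gated data}
A \emph{system} of profile $\fp$ is a choice, for each $m$ and all large $i$, of a bounded regular dissipative datum $(H_{m,i},J_{m,i})$ on $M_m$ with
\[
H^{12i-1}\le H_{m,i}\le H^{12i+1}.
\]
Systems exist by Lemma \ref{lemApp}. We consider three types of operation from an input system of profile $\fp=(\chi,c)$ to an output system.
\begin{itemize}
\item \emph{Continuation.} The surface is the cylinder and the output profile is some $\fp'\ge\fp$.
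\item \emph{BV.} The surface is the cylinder and all profiles equal $\fp$. A datum now means a family parametrized by $\vartheta\in\bR/\bZ$ whose input is rotated by $\vartheta$.
\item \emph{Product.} The surface is the pair of pants, the gates have profile $\fp$, and the output profile is $(2\chi,2c)$.
\end{itemize}
For each type and $i<j$, let $\cD_k(i,j)$ be the space of gated data with $k$ gates, all $i$-tight and with levels in $[12i+6,12j-6]$, whose inputs are the $i$th data of the input system and whose output is the $j$th datum of the output system.

These spaces are compatible with gluing continuation cylinders of either system to the ends along long necks. For the product, cylinders with the same gates are glued to both inputs. Indeed, gates and tightness are invariant under rotation, and levels on the two sides of a neck differ by at least $12$. Also, on the output end of the pair of pants, a gate of profile $(2\chi,2c)$ in the coordinates $(s/2,t/2)$ is exactly a gate of profile $(\chi,c)$ in the coordinates $(s,t)$. Repeating a gate gives maps $\cD_k(i,j)\to\cD_{k+1}(i,j)$.

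\begin{lemma}\label{lemContr}
For large $i$, the space $\cD_k(i,j)$ is nonempty, and every family in it parametrized by the boundary of a compact manifold $Q$ extends over $Q$.
\end{lemma}

\begin{proof}
We first show that, for fixed poles and levels, we may work with a convex set of data. The conditions on the Hamiltonians are convex. In case (B) the conditions on the $J_m$ are convex in the coordinates $S_m$.

In case (A) the boundary family uses finitely many barriers. Choose a compact set $N\subset U$ whose interior contains their sets $Z$ and the supports of all the functions $\chi-\chi_\infty$. Let $Z'$ be the set $Z$ of the barrier $(U,J^0_0,N)$. We deform the family over a neighborhood of the gates in two stages, using cutoff functions and straight lines in Cayley coordinates. First we move each $J_m$ to $J_0$ near $Z'$. This changes nothing where they already coincide. Then we move all of them to $J^0_0$ near $\overline{Z'\setminus N}$, by a deformation which is trivial on the old sets $Z$. The old barriers witness tightness throughout, and at the end the new one does. Choose bounded structures on the $M_m$ which equal $J_0^0$ near $Z'$. In Cayley coordinates centered at these, tightness for the new barrier is a convex condition.

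Next we extend the poles and levels. The set defined by \eqref{eqOrder} and the bounds on the levels is smoothly contractible: scale all poles to zero, and then contract the convex set of levels. So we can extend over $Q$, and we do this constantly in the normal direction on a collar of $\partial Q$. The given data extend over this collar in the same way.

Near any point of $Q$ there is a smooth family of data with the prescribed gates. To construct it, use $H^\tau$ on the gates, and also between consecutive gates whose levels differ by less than $9$ at that point. On the other intervals, including those next to the ends, there is a positive gap between the relevant levels. So the Hamiltonians to be joined are strictly ordered, and we interpolate monotonically. Take $J_m$ to be the center of the Cayley coordinates over the gates, and join it to the end data further out. A partition of unity on $Q$ patches these local families with the family on the collar. For the BV type, argue over $Q\times\bR/\bZ$.
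\end{proof}

The lemma also applies to boundary families containing broken data, which we glue first.

\section{Proofs of Theorems \ref{thmA} and \ref{thmB}}\label{secProof}

For Theorem \ref{thmA} we are in case (A), with $M_0=Y$ and $M_1=M$. For Theorem \ref{thmB} we are in case (B). The proof has five steps, of which the first four cover both theorems.

\subsection*{Step 1: construction of the isomorphism}
Fix a system. Let $P$ be the set of pairs $(m,i)$, ordered by
\[
(m,i)<(m',j)\iff i<j,
\]
and put $C_{(m,i)}=CF^*(H_{m,i},J_{m,i})$. Choose large integers $i_1<i_2<\cdots$ with $i_n\ge i_0(\lambda_n)$, and let $P_n=\{(m,i):i\ge i_n\}$. Below, data with input index $i$ are chosen regular up to energy $\lambda_n$ for the largest $n$ with $i_n\le i$. Those with constant itinerary are also chosen regular, at all energies, as ordinary Floer data.

For $p=(m,i)<q=(m',j)$ choose a continuation datum in $\cD_1(i,j)$, from the system to itself. With the itinerary $(m,m')$ it defines a chain map
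\[
\kappa_{pq}:C_p/T^{\lambda_n}\to C_q/T^{\lambda_n}\qquad\text{whenever }p\in P_n.
\]
Let $r=(m'',j')>q$. By Lemma \ref{lemContr} there is a path in $\cD_2(i,j')$ from the broken datum defining $\kappa_{qr}\kappa_{pq}$ to the datum defining $\kappa_{pr}$ with its gate repeated. Use the itinerary $(m,m',m'')$. By Proposition \ref{propPackage}(1), (2) and (4), the path gives a homotopy from $\kappa_{qr}\kappa_{pq}$ to $\kappa_{pr}$.

For $p<q<r<r'$, the two homotopies from $\kappa_{rr'}\kappa_{qr}\kappa_{pq}$ to $\kappa_{pr'}$ come, after repeating gates, from two paths in one space $\cD_3$ with the same endpoints and the same itinerary. They are equivalent, by Lemma \ref{lemContr} and Proposition \ref{propPackage}(2).

We have obtained a diagram of the complexes $C_p/T^{\lambda_n}$ over $P_n$. Let $\cG_n$ be its colimit groupoid. The same moduli spaces are used for all $n$, so reduction of coefficients makes the $\cG_n$ into a tower $\cG$. For fixed $m$, the subposet $\{(m,i):i\ge i_n\}$ is cofinal in $P_n$. Its colimit groupoids form a tower $\cG^m$, and $\cG^m\to\cG$ is a levelwise equivalence. By Proposition \ref{propPackage}(3), $\cG^m$ is the tower of an ordinary acceleration datum for $K$ in $M_m$. In view of Lemma \ref{lemLim}, the bijections
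\begin{equation}\label{eqPhi}
\Lim\cG^m\xrightarrow{\ \sim\ }\Lim\cG\xleftarrow{\ \sim\ }\Lim\cG^{m'}
\end{equation}
define, degree by degree, a bijection $\Phi:SH^*_{M_m,\lambda}(K)\to SH^*_{M_{m'},\lambda}(K)$. The same data serve for every smaller $\lambda$, so $\Phi$ commutes with truncation.

\subsection*{Step 2: the chain level}
Put $f_i=\kappa_{(m,i),(m',i+1)}$. The two compositions of these maps with the consecutive maps of the rays of $M_m$ and $M_{m'}$ both have chosen homotopies to $\kappa_{(m,i),(m',i+2)}$. We thus get maps of truncated rays, and hence a map between the towers of telescopes $\Tel_n^m\to\Tel_n^{m'}$.

The corresponding functor $\cG^m_n\to\cG^{m'}_n\to\cG_n$ is isomorphic to the inclusion of $\cG^m_n$. The isomorphism is given by the tautological morphisms $(p,x)\to(q,\kappa_{pq}x)$, and it is compatible with changing $n$. So the maps of telescopes are quasi-isomorphisms, and the resulting quasi-isomorphism of homotopy limits induces $\Phi$. With Lemma \ref{lemLim} this proves property (3). In particular $\Phi$ is $\Lambda_{\ge0}$-linear.

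\subsection*{Step 3: operations}
Fix one of the three types of operation, and carry out Step 1 for its input and output systems. Primes will refer to the output system. Increase the $i_n$, if necessary, so that Proposition \ref{propConf} applies to the segment of profiles of the operation. This changes the towers by levelwise equivalences and does not affect $\Phi$ or $\Phi'$.

Consider first the continuation and BV types. For $p=(m,i)$ put $p^+=(m,i+1)$. A datum in $\cD_0(i,i+1)$ defines the ordinary operation $F_p:C_p\to C'_{p^+}$ in $M_m$. For $p<q=(m',j)$, the broken data defining $F_q\kappa_{pq}$ and $\kappa'_{p^+q^+}F_p$ both have one gate and the itinerary $(m,m')$. Join them by a path in $\cD_1(i,j+1)$. This gives a homotopy between the two maps. For $p<q<r$, the paths chosen so far form a pentagon in a space $\cD_2$, with vertices
\[
F_r\kappa_{qr}\kappa_{pq},\quad\kappa'_{q^+r^+}F_q\kappa_{pq},\quad\kappa'_{q^+r^+}\kappa'_{p^+q^+}F_p,\quad\kappa'_{p^+r^+}F_p,\quad F_r\kappa_{pr}.
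\]
Lemma \ref{lemContr} fills the pentagon. By Proposition \ref{propPackage} we have a map of diagrams for each $n$, and hence a map of towers $\cG\to\cG'$. It carries $\cG^m$ to $\cG'^m$. There all itineraries are constant, so it is the map defining the ordinary operation on $SH^*_{M_m,\lambda}$. It follows from \eqref{eqPhi} that the operation intertwines $\Phi$ and $\Phi'$.

For the product we argue in the same way, with $F_p:C_p\otimes C_p\to C'_{p^+}$ and with $\kappa_{pq}$ acting on both inputs. One edge of the pentagon needs a comment. Along it, the path from $\kappa_{qr}\kappa_{pq}$ to $\kappa_{pr}$ is traversed on both inputs at once. To make this edge regular, we perturb the path on one input, keeping its endpoints and its gates. By Proposition \ref{propPackage}(2) this does not change the equivalence class of its homotopy. The simultaneous path is the diagonal of a square of broken data, and the family over half of this square shows that its homotopy is equivalent to the one obtained by traversing the two paths in turn.

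We therefore get functors from the $2$-colimit over $P_n$ of $\Pi(C_p/T^{\lambda_n})\times\Pi(C_p/T^{\lambda_n})$ to $\cG'_n$, compatible with changing $n$. This $2$-colimit is equivalent to $\cG_n\times\cG_n$, as $P_n$ is directed. On each subposet with $m$ fixed we recover the product as described at the end of \S\ref{ssGroupoid}. Hence $\Phi'(x\cdot x')=\Phi(x)\cdot\Phi(x')$.

\subsection*{Step 4: independence of the system and naturality}
Given two systems for $K$, choose a third whose profile is an upper bound for theirs. The continuation operations to the third system induce the canonical identifications of relative symplectic cohomology. By Step 3, $\Phi$ is therefore independent of the profile, the system and the choices in Step 1. The BV and product cases of Step 3 now give property (2).

If $K'\subset K$, choose profiles $\fp\le\fp'$ for $K$ and $K'$. The continuation operation is then the restriction map, and Step 3 completes the proof of property (1). This proves Theorem \ref{thmB}.

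\subsection*{Step 5: canonicity and composition for complete embeddings}
In case (A) the only remaining choices are the structures $J^0_m$, which enter through the notion of a bounded datum. Suppose that two systems use different such structures. For each $m$ choose an intermittently bounded homotopy $J^0_{m,s}$ between them, stationary outside $s\in[0,1]$; these exist by \cite{G1}, see \cite[Appendix A]{GV}. Use $J^0_{m,s}$ to define boundedness for continuation data between the two systems.

Such data are intermittently bounded. So (E2) holds in the form that we use: an image which meets a given compact set lies in a larger compact set, determined by the energy. Tightness and Proposition \ref{propConf} do not involve the $J^0_m$ in case (A). The proof of Lemma \ref{lemContr} is unchanged, since $H^\tau$ is constant at infinity and the interpolations to the end data can be made outside $s\in[0,1]$. Thus Steps 3 and 4 apply, and $\Phi_\iota:=\Phi$ depends only on $\iota$.

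Finally let $X\subset Y\subset M$ be complete embeddings. Carry out Step 1 for the three manifolds $X,Y,M$, with $U=X$. A profile on $X$ extends to a profile on $Y$, and a barrier in $X$ is also a barrier in $Y$. So forgetting any one of the three manifolds leaves valid choices for the other two. All three locality isomorphisms are therefore obtained by identifying the three cohomologies with the single set $\Lim\cG$. This gives property (4) and proves Theorem \ref{thmA}. \qed

\appendix
\section{Bounded dissipative Hamiltonians}\label{app}

We recall the definition of dissipativity from \cite{G1} and \cite[Appendix A]{GV}. Fix a smooth proper function $\rho:M\to[0,\infty)$ with $|d\rho|_{J^0}\le1$. An $s$-independent datum is \emph{loopwise dissipative} if for each $r_1$ the following quantity tends to infinity with $r_2$: the infimum of the energies of solutions on finite cylinders with one boundary loop in $\{\rho<r_1\}$ and the other in $\{\rho>r_2\}$. The datum is \emph{dissipative} if it is intermittently bounded and all data in a uniform $C^1\times C^0$ neighborhood of it are loopwise dissipative. Bounded data are intermittently bounded. Dissipativity is preserved by changes on a compact set, by addition of constants, and by uniformly small perturbations.

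\begin{lemma}\label{lemApp}
Let $H_0:M\to\bR$ be smooth and constant outside a compact set, and let $\delta>0$. There is a bounded regular dissipative datum $(H,J)$ with $|H-H_0|<\delta$.
\end{lemma}

\begin{proof}
Let $G=\frac\epsilon2\sin\rho$. It suffices to show that $(G,J^0)$ is dissipative for all small $\epsilon>0$, since we can then take a small generic perturbation of $(H_0+G,J^0)$. So let $(H,J)$ be a time dependent datum with $\|H-G\|_{C^1}<\epsilon/10$ and $g_J<2g_{J^0}$. Implied constants below depend only on the geometric bounds of $J^0$.

Let $u$ be a solution on $[s_0,s_1]\times\bR/\bZ$ of energy at most $\epsilon^2$, and put $\bar\rho(s)=\int\rho(u(s,t))\,dt$. We claim that
\begin{equation}\label{eqSeven}
|\bar\rho(s_1)-\bar\rho(s_0)|\le7.
\end{equation}
By the Cauchy--Schwarz inequality, $\bar\rho$ changes by $O(\epsilon)$ on an interval of length at most $3$. So assume that $s_1-s_0>3$, and let $I=[s_0+1,s_1-1]$.

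Multiply $\omega$ and $H$ by $\epsilon^{-2}$. The geometric bounds persist, and both $|X_H|$ and the energy become at most $1$. Apply (E2) and scale back. We find that $u$ maps each unit subcylinder of $I\times\bR/\bZ$ to a set of diameter $O(\epsilon)$.

Call $s\in I$ \emph{good} if $\|\partial_su(s,\cdot)\|_{L^2}\le\epsilon$. Every unit interval in $I$ contains a good value. At a good value the loop $u(s,\cdot)$ has length $O(\epsilon)$, by Floer's equation. Cone off each loop $u(s,\cdot)$, $s\in I$, to the point $u(s,0)$ along short geodesics of the auxiliary metric of bounded geometry. At good values the cone has area $O(\epsilon^2)$. By Stokes' theorem, the integral of $u^*\omega$ between any two good values is $O(\epsilon^2)$. By \eqref{eqEnergy}, the numbers $\int H_t(u(s,t))\,dt$ at good values then differ by $O(\epsilon^2)$.

It follows that the oscillation of $G\circ u$ on $I\times\bR/\bZ$ is at most $\epsilon/5+O(\epsilon^2)$, which is less than $\epsilon$. Hence the oscillation of $\rho\circ u$ there is less than $2\pi$. Adding the two remaining unit intervals gives \eqref{eqSeven}.

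A solution of energy $E$ can be cut into at most $E/\epsilon^2+1$ cylinders of energy at most $\epsilon^2$. So $\bar\rho$ changes along it by at most $7(E/\epsilon^2+1)$. Thus $(H,J)$ is loopwise dissipative, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGV} M. Abouzaid, Y. Groman and U. Varolgunes, \emph{Framed $E_2$ structures in Floer theory}, arXiv:2210.11027.

\bibitem{AS} M. Abouzaid and P. Seidel, \emph{An open string analogue of Viterbo functoriality}, Geom. Topol. 14 (2010).

\bibitem{BSV} M. S. Borman, N. Sheridan and U. Varolgunes, \emph{Quantum cohomology as a deformation of symplectic cohomology}, J. Fixed Point Theory Appl. 24 (2022).

\bibitem{CGS} B. Coupet, H. Gaussier and A. Sukhov, \emph{Fefferman's mapping theorem on almost complex manifolds in complex dimension two}, Math. Z. 250 (2005); arXiv:math/0402428.

\bibitem{DG} A. Dickstein and Y. Ganor, \emph{Relative symplectic cohomology in complex projective spaces}, arXiv:2606.17370.

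\bibitem{G1} Y. Groman, \emph{Floer theory and reduced cohomology on open manifolds}, Geom. Topol. 27 (2023); arXiv:1510.04265.

\bibitem{G2} Y. Groman, \emph{Boundary depth and deformations of symplectic cohomology}, arXiv:2510.17607.

\bibitem{GV} Y. Groman and U. Varolgunes, \emph{Locality of relative symplectic cohomology for complete embeddings}, Compos. Math. 159 (2023); arXiv:2110.08891.

\bibitem{HS} H. Hofer and D. Salamon, \emph{Floer homology and Novikov rings}, in: The Floer memorial volume, Progr. Math. 133, Birkh\"auser, 1995.

\bibitem{La} L. Lazzarini, \emph{Existence of a somewhere injective pseudo-holomorphic disc}, Geom. Funct. Anal. 10 (2000).

\bibitem{MS} D. McDuff and D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., Amer. Math. Soc., 2012.

\bibitem{Si} J.-C. Sikorav, \emph{Some properties of holomorphic curves in almost complex manifolds}, in: Holomorphic curves in symplectic geometry, Progr. Math. 117, Birkh\"auser, 1994.

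\bibitem{Su} Y. Sun, \emph{Index bounded relative symplectic cohomology}, arXiv:2109.06146.

\bibitem{TV} D. Tonkonog and U. Varolgunes, \emph{Super-rigidity of certain skeleta using relative symplectic cohomology}, J. Topol. Anal. 15 (2023).

\bibitem{V} U. Varolgunes, \emph{Mayer--Vietoris property for relative symplectic cohomology}, Geom. Topol. 25 (2021); arXiv:1806.00684.

\bibitem{WW} K. Wehrheim and C. Woodward, \emph{Quilted Floer cohomology}, Geom. Topol. 14 (2010).

\end{thebibliography}

\end{document}
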